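\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cL}{{\mathcal L}}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[The exact rate in the discrete three cubes theorem]{The exact rate in the three cubes theorem for discrete harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three cubes inequality for discrete harmonic functions contains an error term that is exponentially small in the inverse mesh size. We find its exact exponential rate in every dimension and for any three concentric cubes. More generally, for every size of the data on the smallest cube we determine the best bound on the middle cube, up to a power of the mesh size. The rate is given by a minimax formula for a plurisubharmonic envelope. We compute it in the plane, prove that the planar value is correct in all dimensions when the two inner cubes are small, and show that this fails for large cubes.
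\end{abstract}
\maketitle

\section{Introduction}
A bounded harmonic function that is small on one ball is small on larger balls. On a lattice such a statement needs an error term, because a non-zero discrete harmonic function can vanish on a whole cube. This note determines the size of that term.

Let $n\ge2$, let $h=N^{-1}$ with $N$ a positive integer, and put $Q_d^h=[-d,d]^n\cap(h\Z)^n$. A real function on $Q_1^h$ is $h$-discrete harmonic if at each lattice point of $(-1,1)^n$ it equals the average of its $2n$ neighboring values. Guadie and Malinnikova \cite[Theorem 1]{GM1} proved that for $0<r<R<1$ there are $C,N_0$ and $\alpha,\delta\in(0,1)$ with the following property. If $N>N_0$ and such a function satisfies $|u|\le\varepsilon$ on $Q_r^h$ and $|u|\le M$ on $Q_1^h$, then
\begin{equation}\label{eq:GM}
\max_{Q_R^h}|u|\le C\big(\varepsilon^\alpha M^{1-\alpha}+d(N)M\big),
\end{equation}
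where $d(N)=\delta^{\sqrt N}$. They asked for the true asymptotic behavior of $d(N)$.

In the journal version \cite{GM2} the error is $\delta^N$, and it is known that it cannot decay faster than exponentially. Exponential error terms were also obtained by Buhovsky, Logunov, Malinnikova and Sodin \cite{BLMS} in the plane, with smallness assumed only on half of a square, by Fern\'andez-Bertolin, Roncal, R\"uland and Stan \cite{FRRS} for discrete Schr\"odinger operators, and by Armstrong, Kuusi and Smart \cite{AKS1,AKS2} for periodic elliptic equations. Lippner and Mangoubi \cite{LM1,LM2} studied $L^2$-means over a random walk and found the sharp power in the exponent of the error. These results are optimal in the sense of the order of the exponent. As far as we know, the constant in the exponent has not been determined in any dimension, nor has it been shown to exist.

We consider the best possible bound,
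\[
\Lambda_N(\varepsilon)=\sup\Big\{\max_{Q_R^h}|u|:\ u\text{ is $h$-discrete harmonic},\ \max_{Q_1^h}|u|\le1,\ \max_{Q_r^h}|u|\le\varepsilon\Big\}.
\]
Let $g$ be the Green function of $\C\setminus I$, $I=[-2,0]$, with pole at infinity, so that $2\cosh g(w)=|w|+|w+2|$. Put
\[
\Sigma=\{s\in\C^n:\ s_1+\dots+s_n=0\},\qquad G(s)=g(s_1)+\dots+g(s_n).
\]
For $a\ge0$ let $\Phi_a$ be the largest plurisubharmonic function on $\Sigma$ that does not exceed $\min(G,rG+a)$, and define
\begin{equation}\label{eq:gamma}
\gamma(a)=\inf_\ell\,\sup_{s\in\ell}\big(\Phi_a(s)-RG(s)\big),
\end{equation}
where $\ell$ runs over all curves in $\Sigma$ from $0$ to infinity. We will see that $\Phi_a$ does not depend on $a$ when $a\ge a_*=(1-r)\arcosh(2n-1)$. We denote this function by $\Phi_\infty$ and write $\gamma_n=\gamma_n(r,R)=\gamma(\infty)$. Our main result is the following two-sided estimate.

\begin{theorem}\label{th:main}
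Let $n\ge2$ and $0<r<R<1$. There are positive constants $C,c,N_0$, depending only on $n,r,R$, such that for all $N>N_0$ and all $0\le a\le\infty$
\[
N^{-C}e^{-\gamma(a)N}\le\Lambda_N(e^{-aN})\le N^{C}e^{-\gamma(a)N}.
\]
Moreover, $\gamma(a)\ge c\min(a,1)$.
\end{theorem}

\begin{corollary}\label{cor}
For large $N$, inequality \eqref{eq:GM} holds with some $\alpha\in(0,1)$ and $d(N)=N^Ce^{-\gamma_nN}$. For every large $N$ there is also a non-zero $h$-discrete harmonic function that vanishes on $Q_r^h$ and satisfies $\max_{Q_R^h}|u|\ge N^{-C}e^{-\gamma_nN}\max_{Q_1^h}|u|$.
\end{corollary}

To evaluate the rate we use the function
\[
\tau(b)=\frac2\pi\int_0^{\pi/2}\Big(\frac{b\sin\theta}{2+b\sin\theta}\Big)^{1/2}d\theta,\qquad 0\le b\le2,
\]
which increases from $0$ to $2-\sqrt2$. Let $b(t)$ be its inverse, extended by $b(t)=2$ for $t\ge2-\sqrt2$.

\begin{theorem}\label{th:expl}
Let $0<r<R<1$.

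{\rm(i)} In the plane,
\[
\gamma_2(r,R)=\max_{y>0}\Big(\int_0^{2r}\arsinh\frac{y}{b(t)}\,dt-2R\arcosh\frac{y+\sqrt{y^2+4}}2\Big).
\]
If $r\ge1-1/\sqrt2$, this equals
\[
(2-r-R)\log\frac{2-r-R}{1-r}+(R-r)\log\frac{R-r}{1-r}.
\]

{\rm(ii)} In every dimension, $\gamma_n\le\gamma_2$ and $|\gamma_n-4r\log(1/R)|\le C_nr$.

{\rm(iii)} There is $R_n>0$ such that $\gamma_n(r,R)=\gamma_2(r,R)$ whenever $r<R\le R_n$.
\end{theorem}

For example, when $n=2$, $r=1/2$ and $R=3/4$, the best error term is $(2\cdot3^{-3/4})^N$ up to a power of $N$.

As in \cite{GM1}, we approximate the value at a point by a combination of values on the small cube, and we use Chebyshev nodes. Here the approximation is carried out on the Fourier side. Passing to the characteristic variety and solving a $\bar\partial$-problem with a plurisubharmonic weight is the classical method of Ehrenpreis \cite{E} and H\"ormander \cite{H}; compare also Kiselman's work \cite{K} on carriers of analytic functionals. The lower bound adapts the Wronskian argument of value distribution theory, cf.\ \cite{ES}. The planar envelope is a weighted equilibrium potential \cite{ST}, which we write in the form found by Buyarov and Rakhmanov \cite{BR}.

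Section 2 collects the properties of $\Phi_a$. Theorem \ref{th:main} and its corollary are proved in Section 3, and Theorem \ref{th:expl} in Section 4. In the last section we show that the restriction on $R$ in (iii) cannot be removed.

\section{Extremal function}
In this section and the next, constants depend only on $n,r,R$. The function $\kappa(w)=(|w|+\Re w)^{1/2}=\sqrt2\,\Re\sqrt w$ is subadditive, and
\begin{equation}\label{eq:g}
2\sinh\frac{g(w)}2=\big(\kappa(w)^2+\kappa(-2-w)^2\big)^{1/2}.
\end{equation}
Thus $g(w)$ is an increasing $1$-Lipschitz function of each of $\kappa(w)$ and $\kappa(-2-w)$. From this and the definition of $g$ we get
\begin{gather*}
|g(w+v)-g(w)|\le2|v|^{1/2},\qquad g(w)\le g(|w|)\le\sqrt{2|w|},\\
g(w)=\log(1+|w|)+O(1),\qquad g(w)=\kappa(w)(1+O(|w|))\quad\text{for }|w|\le1.
\end{gather*}
The last relation uses $\kappa(-2-w)\le C|\Im w|\le C|w|^{1/2}\kappa(w)$. For $x>0$ the function $g(x)=\arcosh(1+x)$ is concave and $xg'(x)=\sqrt{x/(x+2)}$. Since $\cosh g$ is convex and has a minimum at $0$, the function $G$ is non-decreasing along rays from the origin.

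Let $\Gamma$ be the set of points of $\Sigma$ with at most one coordinate outside $I$. At such a point $n-1$ coordinates belong to $I$, the remaining one is some $x\in[0,2n-2]$, and $G=g(x)\le\arcosh(2n-1)$.

\begin{lemma}\label{l:max}
Let $\Psi$ be plurisubharmonic on $\Sigma$, let $\theta\ge0$, and suppose that $\Psi-\theta G$ is bounded above. Then $\sup_\Sigma(\Psi-\theta G)=\sup_\Gamma(\Psi-\theta G)$.
\end{lemma}

\begin{proof}
Suppose that $s_i,s_j\notin I$ with $i\ne j$. On the complex line through $s$ with direction $e_i-e_j$, the function $\Psi-\theta G$ is bounded above. It is subharmonic outside the two segments on which the $i$-th or the $j$-th coordinate lies in $I$. So its value at $s$ is at most its supremum over these segments. Their points have fewer coordinates outside $I$ than $s$ has, and we conclude by induction.
\end{proof}

The envelope $\Phi_a$ exists, since the obstacle is continuous, and $\Phi_a\ge rG\ge0$. For $v\in\Sigma$ the function $\Phi_a(\cdot+v)-C|v|^{1/2}$ also lies below the obstacle. Hence
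\begin{equation}\label{eq:hol}
|\Phi_a(s+v)-\Phi_a(s)|+|G(s+v)-G(s)|\le C|v|^{1/2}
\end{equation}
uniformly in $a$. In particular, $N\Phi_a$ and $NG$ change by $O(1)$ over distances $O(h^2)$.

Call a plurisubharmonic function $\Psi$ \emph{admissible} if $\Psi\le G$ on $\Gamma$ and $\Psi-rG$ is bounded above on $\Sigma$. By Lemma \ref{l:max} with $\theta=1$ and $\theta=r$, an admissible function is at most $\min(G,rG+a_*)$. Therefore $\Phi_a=\Phi_{a_*}$ for $a\ge a_*$, and $\Phi_\infty$ is the largest admissible function. It is clear that $\gamma(a)$ is non-decreasing and that $0\le\gamma(a)\le\min(a,a_*)$.

\begin{lemma}\label{l:U}
Let $a\le a_*$ and $\gamma=\gamma(a)>0$. Let $U$ be the component of the set $\{\Phi_a-RG<\gamma\}$ that contains $0$. Then $\Phi_a-RG=\gamma$ on $\partial U$, and
\[
(R-r)G\le a-\gamma\ \text{ on }U,\qquad (1-R)G\ge\gamma\ \text{ on }\Sigma\setminus U.
\]
In particular, $U$ lies in a ball that does not depend on $a$.
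\end{lemma}

\begin{proof}
The first claim follows from continuity. Suppose that $s\in U$ and $(R-r)G(s)>a-\gamma$. On the ray $\{ts:t\ge1\}$ we have $\Phi_a-RG\le a-(R-r)G(s)<\gamma$. Joining $0$ to $s$ inside $U$, we obtain a curve that contradicts \eqref{eq:gamma}. If $(1-R)G(s)<\gamma$, then $\Phi_a-RG\le(1-R)G<\gamma$ on the segment $[0,s]$, so $s\in U$.
\end{proof}

\begin{proposition}\label{pr:pos}
We have $\gamma(a)\ge c\min(a,1)$.
\end{proposition}

\begin{proof}
For $0<\beta\le1/2$ the function $S_\beta(s)=\sqrt2\sum_j\Re s_j^\beta$ (principal branch) is plurisubharmonic and homogeneous of degree $\beta$. The function $S=S_{1/2}$ is positive on $\Sigma\setminus\{0\}$, and $G/S\to1$ at the origin. Also $S_\beta\to S$ uniformly on the unit ball as $\beta\to1/2$.

Fix $R<\theta_1<\theta<\theta_2<1$. Take a small $\nu>0$ and then $\beta<1/2$ close to $1/2$. The function $\psi=\theta S_\beta-\nu$ satisfies
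\[
\psi\ge\theta_1S\ \text{ for }|s|=1,\qquad \psi\le\theta_2S\ \text{ and }\ \psi\le\tfrac r2S+C\ \text{ on }\Sigma.
\]
Outside the unit ball the last two bounds follow from homogeneity. Fix a ball $B\subset\Sigma$ centered at $0$ on which $G\ge\max(\theta_2,\frac12)S$ and $RG\le\frac12(R+\theta_1)S$.

For small $t>0$ put $\psi_t(s)=t\psi(s/t^2)$. Then $\psi_t\le\min(G,rG+Ct)$ in $B$, and $\psi_t\le Ct^{1-2\beta}<rG$ on $\partial B$. So the function equal to $\max(\psi_t,rG)$ in $B$ and to $rG$ outside $B$ is plurisubharmonic, and it is at most $\Phi_{Ct}$. On the sphere $|s|=t^2$ we get $\Phi_{Ct}-RG\ge\frac12(\theta_1-R)S\ge ct$. Thus $\gamma(Ct)\ge ct$ for small $t$, and monotonicity finishes the proof.
\end{proof}

\section{Discrete case}
We rescale the lattice to $\Z^n$ and write $K_d=[-d,d]^n\cap\Z^n$. The three cubes become $K_m\subset K_k\subset K_N$, with $m=[rN]$ and $k=[RN]$. Throughout, $N$ is large.

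Let $\cL_d$ be the space of Laurent polynomials $p=\sum_{x\in K_d}c_xz^x$. We put
\[
\|p\|=\sum|c_x|,\qquad \langle p,u\rangle=\sum c_xu(x),
\]
and
\[
s_j=\frac{z_j+z_j^{-1}}2-1,\qquad \eta_j=\frac{z_j-z_j^{-1}}2,\qquad L=s_1+\dots+s_n.
\]
In this way polynomials in $s$ are regarded as Laurent polynomials in $z$. We have $\big|\log|z_j|\big|=g(s_j)$ and $\eta_j^2=s_j(s_j+2)$. A function $u$ is harmonic in $K_N$ exactly when $\langle Lp,u\rangle=0$ for all $p\in\cL_{N-1}$.

We begin with an interpolation formula, which is dual to the formula for the discrete Poisson kernel in \cite{GM1}.

\begin{lemma}\label{l:int}
Let $d\ge1$ be an integer, and let $f$ be an entire function on $\Sigma$ with $|f|\le Be^{(d-1)G}$. Then $f$ is the restriction of a polynomial $\tilde f(s)$ of degree at most $d$ in each variable, with $\|\tilde f\|\le n2^nd^{n-1}B$.
\end{lemma}

\begin{proof}
By Liouville's theorem $f$ is a polynomial, and its degree on every line with direction $e_i-e_j$ is at most $2d-2$. Let $\omega(w)=T_d(1+w)$, where $T_d$ is the Chebyshev polynomial, and let $Z\subset(-2,0)$ be its set of zeros. The Lagrange polynomial of a node $\cos\theta-1\in Z$, evaluated at $s_i$, equals $d^{-1}\sum_{|\nu|<d}\cos(\nu\theta)z_i^\nu$. So the Lagrange polynomials $l_\zeta$, $\zeta\in Z$, have norm at most $2$. Also $\|\omega\|=1$.

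Let $Z_j=\{\sigma\in\Sigma:\sigma_i\in Z\text{ for all }i\ne j\}$. For $\sigma\in Z_j$ we have $\sigma_j>0$ and $\omega(\sigma_j)\ge\frac12e^{dG(\sigma)}$. Hence
\[
\tilde f(s)=\sum_{j=1}^n\sum_{\sigma\in Z_j}\frac{f(\sigma)}{\omega(\sigma_j)}\,\omega(s_j)\prod_{i\ne j}l_{\sigma_i}(s_i)
\]
has the required degrees and norm. The difference $f-\tilde f$ vanishes on every $Z_j$, and its degree on lines with direction $e_i-e_j$ is at most $2d-1$.

We show by induction on $\nu$ that $f-\tilde f$ vanishes at all points of $\Sigma$ with at most $\nu$ coordinates outside $Z$. The case $\nu=1$ has just been checked. For $\nu\ge2$, fix $n-\nu$ coordinates in $Z$ and let $i,j$ be two of the free indices. On each line with direction $e_i-e_j$ in the resulting affine space, $f-\tilde f$ vanishes where $s_i\in Z$ or $s_j\in Z$. These are $2d$ distinct points unless $s_i+s_j\in Z+Z$. For $\nu=2$ the exception does not occur, because $s_i+s_j\ge0$. For $\nu>2$ the non-exceptional lines are dense. In both cases $f-\tilde f$ vanishes on the whole affine space.
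\end{proof}

We use H\"ormander's theorem \cite[Theorem 4.4.2]{H} on $\Sigma\cong\C^{n-1}$: if $\phi$ is plurisubharmonic and $\xi$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\xi|^2e^{-\phi}<\infty$, then the equation $\bar\partial v=\xi$ has a solution with
\[
\int|v|^2e^{-\phi}(1+|s|^2)^{-2}\le\int|\xi|^2e^{-\phi}.
\]

\begin{proposition}\label{pr:up}
For $0\le a\le a_*$ we have $\Lambda_N(e^{-aN})\le N^Ce^{-\gamma(a)N}$.
\end{proposition}

\begin{proof}
Write $\gamma=\gamma(a)$ and $\Phi=\Phi_a$. Since $\Lambda_N\le1$, we may assume that $\gamma>0$. Let $x\in K_k$. We multiply the identities $z_j^{\pm\nu}=T_\nu(1+s_j)\pm\eta_jU_{\nu-1}(1+s_j)$, where $U_{\nu-1}$ is the Chebyshev polynomial of the second kind. This expresses $z^x$ as a sum of at most $2^n$ terms $\eta f(s)$. Here $\eta$ is a product of distinct factors $\eta_j$, and $f$ is a polynomial of degree at most $k$ in each variable with $|f|\le N^ne^{RNG}$. It suffices to estimate $\langle\eta f,u\rangle$.

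Let $U$ be the set from Lemma \ref{l:U}, and let $\chi$ be its indicator function mollified at scale $h^2$. Put $N'=N-5/r$. The form $f\bar\partial\chi$ is supported within distance $h^2$ of $\partial U$, where $\Phi$ is bounded. By \eqref{eq:hol} and Lemma \ref{l:U}, $|f\bar\partial\chi|\le N^Ce^{N'\Phi-\gamma N}$. H\"ormander's theorem with $\phi=2N'\Phi$ gives $v$ such that $\bar\partial v=f\bar\partial\chi$ and
\[
\int|v|^2e^{-2N'\Phi}(1+|s|^2)^{-2}\le N^Ce^{-2\gamma N}.
\]
As $1+|s|^2\le Ce^{2G}$, the average of $|v|$ over the ball of radius $h^2$ centered at $s$ is at most $N^Ce^{-\gamma N}e^{N'\Phi(s)+2G(s)}$. By the choice of $N'$,
\[
N'\Phi+2G\le\min\big((N-2)G,\ (m-2)G+aN\big).
\]

The functions $p=\chi f-v$ and $q=(1-\chi)f+v$ are entire, and $f=p+q$. On the support of $\chi$ the function $G$ is bounded and $RG\le rG+a-\gamma+Ch$. On the support of $1-\chi$ we have $(1-R)G\ge\gamma-Ch$, so $((1-R)N-2)G\ge\gamma N-C$. Consequently
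\[
|\chi f|\le N^Ce^{(a-\gamma)N}e^{(m-2)G},\qquad |(1-\chi)f|\le N^Ce^{-\gamma N}e^{(N-2)G}.
\]
By the mean value property on balls of radius $h^2$, the functions $p$ and $q$ satisfy these same two bounds, respectively, with a larger $C$.

Apply Lemma \ref{l:int} to $p$ with $d=m-1$ and to $q$ with $d=N-1$. We get $\eta\tilde p\in\cL_m$ and $\eta\tilde q\in\cL_N$ with
\[
\|\eta\tilde p\|\le N^Ce^{(a-\gamma)N},\qquad\|\eta\tilde q\|\le N^Ce^{-\gamma N}.
\]
The polynomial $f-\tilde p-\tilde q$ vanishes on $\Sigma$. So it is divisible by $L$, and the quotient has degree at most $N-2$ in each variable. Thus $\eta(f-\tilde p-\tilde q)\in L\cL_{N-1}$. For every $u$ in the definition of $\Lambda_N(e^{-aN})$ we conclude that
\[
|\langle\eta f,u\rangle|\le e^{-aN}\|\eta\tilde p\|+\|\eta\tilde q\|\le2N^Ce^{-\gamma N}.\qedhere
\]
\end{proof}

We turn to the lower bound. Fix a finite $a\ge0$, and put $\varepsilon=e^{-aN}$ and $\Lambda=\Lambda_N(\varepsilon)\in(0,1]$. Give the space of harmonic functions in $K_N$ the norm $\max(\max_{K_N}|u|,\varepsilon^{-1}\max_{K_m}|u|)$. For $x\in K_k$ the functional $u\mapsto u(x)$ has norm at most $\Lambda$. By the Hahn--Banach theorem there are $p_x\in\cL_m$ and $q_x\in\cL_N$ such that
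\[
u(x)=\langle p_x+q_x,u\rangle,\qquad \varepsilon\|p_x\|+\|q_x\|\le\Lambda.
\]
Let $V=\{z\in(\C\setminus\{0\})^n:L=0\}$. For $z\in V$ the real and imaginary parts of $y\mapsto z^y$ are harmonic. Therefore, on $V$,
\begin{equation}\label{eq:split}
z^x=p_x+q_x,\qquad |p_x|\le\Lambda e^{aN+mG},\qquad |q_x|\le\Lambda e^{NG}.
\end{equation}

The map $z\mapsto s$ from $V$ to $\Sigma$ is a finite covering, branched only where some $s_j$ equals $0$ or $-2$. For a Laurent polynomial $P$, let $P^*(s)$ be the maximum of $\log|P(z)|$ over the points $z$ above $s$. This function is plurisubharmonic off the branch set, and $e^{P^*}$ is continuous. So $P^*$ is plurisubharmonic on $\Sigma$.

For $j<n$ consider the vector field
\[
\Theta_j=\eta_nz_j\partial_{z_j}-\eta_jz_n\partial_{z_n}=\eta_j\eta_n(\partial_{s_j}-\partial_{s_n}).
\]
Since $\Theta_jL=0$, its flow preserves $V$. The next lemma says that $\rho_x=z^{-x}p_x$ is almost constant, both in $z$ and in $x$, wherever $|z^x|$ is large.

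\begin{lemma}\label{l:wr}
Let $P=z^x\Theta_j\rho_x$ with $x\in K_k$, or let $P=z^{x+e_j}(\rho_{x+e_j}-\rho_x)$ with $x,x+e_j\in K_k$. Then $|P|\le4N\Lambda e^{(N+1/r)\Phi_a}$ on $V$.
\end{lemma}

\begin{proof}
We have $z^x\Theta_jz^{y-x}=\big((y_j-x_j)\eta_n-(y_n-x_n)\eta_j\big)z^y$ and $|\eta_i|,|z_i|\le e^G$. So in both cases the bound for $\|p_x\|$ gives $|P|\le4N\Lambda e^{aN+(m+1)G}$. On $V$ we also have $\rho_x=1-z^{-x}q_x$, and the constant $1$ does not contribute to $P$. The bound for $\|q_x\|$ then gives $|P|\le4N\Lambda e^{(N+1)G}$. Hence
\[
P^*-\log(4N\Lambda)\le N\min(G,rG+a)+G\le(N+1/r)\min(G,rG+a),
\]
and the claim follows from the definition of $\Phi_a$.
\end{proof}

\begin{proposition}\label{pr:low}
For $0\le a<\infty$ we have $\Lambda_N(e^{-aN})\ge N^{-C}e^{-\gamma(a)N}$.
\end{proposition}

\begin{proof}
For $z\in V$ choose a corner $x(z)$ of $K_k$ with $|z^{x(z)}|=e^{kG}$, and put $\rho(z)=\rho_{x(z)}(z)$. By \eqref{eq:split}, $|1-\rho|\le\Lambda e^{NG}$, and $|p_x|\le2e^{NG}$. Lemma \ref{l:max}, applied to $p_x^*$ with $\theta=m$, gives $|p_x|\le2e^{N\arcosh(2n-1)+mG}$. So there is $T=T(n,r,R)$ such that $|\rho|\le1/2$ wherever $G\ge T$.

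Take a curve from $0$ to infinity on which $\Phi_a-RG\le\gamma(a)+h$, and stop it when $G$ first reaches $T+1$. We replace it by a path in a fine grid. The vertices of the grid are the points of $\Sigma$ whose coordinates all have real and imaginary parts in $h^2(\Z+1/n)$. The edges are given by the vectors $h^2(e_j-e_n)$ and $ih^2(e_j-e_n)$, $j<n$. Along an edge every coordinate stays at distance at least $h^2/n$ from $0$ and from $-2$, whence
\begin{equation}\label{eq:eta}
|\eta_i|^2\ge h^2/n,\qquad i=1,\dots,n.
\end{equation}
There is a grid path that stays within $Ch^2$ of our curve and whose endpoints are within $Ch^2$ of the endpoints of the curve. After erasing loops it has at most $CN^{4n-4}$ edges. By \eqref{eq:hol}, along this path $G$ is bounded and $\Phi_a-RG\le\gamma(a)+Ch$. Lift the path to $V$. At its first point $|1-\rho|\le C\Lambda$, and at its last point $|\rho|\le1/2$.

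Consider a lifted edge from $z'$ to $z''$. Since $d\log z_i=ds_i/\eta_i$, by \eqref{eq:eta} each $\log|z_i|$ varies by $O(h)$ along it. Thus, with $x=x(z')$, on the whole edge
\begin{equation}\label{eq:good}
|z^x|\ge ce^{kG}.
\end{equation}
Lemma \ref{l:wr} gives $|\Theta_j\rho_x|\le CN\Lambda e^{\gamma(a)N}$ there. Using \eqref{eq:eta} again, we get
\[
|\rho_x(z'')-\rho_x(z')|\le CN\Lambda e^{\gamma(a)N}.
\]
Now keep $z=z''$ fixed and move $x$ from $x(z')$ to $x(z'')$ inside $K_k$ by at most $2nk$ unit steps, none of which decreases $|z^x|$. Then \eqref{eq:good} persists, and by Lemma \ref{l:wr} each step changes $\rho_x(z'')$ by at most $CN\Lambda e^{\gamma(a)N}$. Therefore $|\rho(z'')-\rho(z')|\le CN^2\Lambda e^{\gamma(a)N}$. Summing over the edges, we obtain $1/2\le C\Lambda+CN^{4n-2}\Lambda e^{\gamma(a)N}$, which proves the proposition.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. For $a>a_*$ the upper bound follows from Proposition \ref{pr:up}, because $\Lambda_N$ is non-decreasing and $\gamma(a)=\gamma(a_*)$. For fixed $N$, compactness gives $\Lambda_N(\varepsilon)\to\Lambda_N(0)$ as $\varepsilon\to0$, so Proposition \ref{pr:low} extends to $a=\infty$. The last assertion of the theorem is Proposition \ref{pr:pos}.

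The second part of Corollary \ref{cor} is the lower bound for $a=\infty$. For the first part we may assume that $\varepsilon\le M=1$. If $\varepsilon\le e^{-a_*N}$, then $\Lambda_N(\varepsilon)\le N^Ce^{-\gamma_nN}$. If $e^{-a_*N}\le\varepsilon\le e^{-\sqrt N}$, Theorem \ref{th:main} gives $\Lambda_N(\varepsilon)\le N^C\varepsilon^c\le C\varepsilon^{c/2}$. If $\varepsilon\ge e^{-\sqrt N}$, we use \eqref{eq:GM} as proved in \cite{GM1}, together with $\delta^{\sqrt N}\le\varepsilon^{\log(1/\delta)}$.

\section{Explicit rates}
In this section we prove Theorem \ref{th:expl}. Constants now depend only on $n$.

\begin{proof}[Proof of {\rm(i)}]
For $n=2$ we identify $w\in\C$ with $(w,-w)\in\Sigma$. Then $\Gamma=[-2,2]$, and $G$ becomes $G_2(w)=g(w)+g(-w)$. Let $g_0$ be the Green function of $\C\setminus[-1,1]$, and put
\[
\varphi(w)=\int_0^{2r}g_0\big(w/b(t)\big)\,dt.
\]
Since $b(t)\asymp t^2$ for $0<t\le2$, this function is continuous and subharmonic, and
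\begin{equation}\label{eq:phi}
\varphi(w)=2r\log(1+|w|/r^2)+O(r)
\end{equation}
uniformly in $w$ and $r$. Its Riesz measure has mass $2r$ and is carried by $J=[-b(2r),b(2r)]$.

We have $\tau(b)=\frac2\pi\int_0^bvg'(v)(b^2-v^2)^{-1/2}dv$. For $0<x\le2$, Fubini's theorem gives
\begin{multline*}
\int_0^{\tau(x)}\arcosh\frac x{b(t)}\,dt=\int_0^x\frac{x\,\tau(b)\,db}{b\sqrt{x^2-b^2}}\\
=\frac2\pi\int_0^xg'(v)\int_v^x\frac{xv\,db}{b\sqrt{(x^2-b^2)(b^2-v^2)}}\,dv=g(x),
\end{multline*}
because the inner integral equals $\pi/2$. Thus $\varphi\le G_2$ on $\Gamma$, with equality on $J$, and $\varphi$ is admissible. The difference $\Phi_\infty-\varphi$ is bounded above, subharmonic outside $J$, and non-positive on $J$. Hence $\Phi_\infty=\varphi$.

Put $F_2=\varphi-RG_2$ and $\lambda=\max_{y>0}F_2(iy)$. This is the maximum that appears in (i). Taking the imaginary half-axis in \eqref{eq:gamma} we get $\lambda\ge\gamma_2>0$. Let $0<\lambda'<\lambda$, and consider the component of $\{F_2>\lambda'\}$ that contains a point $iy$ where the maximum is attained. It is bounded, and $F_2$ is harmonic off the real axis, so by the maximum principle this component meets the real axis. Since $F_2$ is symmetric with respect to both axes, the set $\{F_2>\lambda'\}$ contains a curve in the closed first quadrant joining the two axes. It avoids the origin, as $F_2(0)=0$. The curve and its reflections separate $0$ from infinity. So $\gamma_2\ge\lambda'$, and therefore $\gamma_2=\lambda$.

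If $2r\ge2-\sqrt2$, then $J=[-2,2]$ and $\varphi(w)=G_2(w)-2(1-r)g_0(w/2)$. Indeed, the difference of the two sides is bounded, harmonic outside $J$, and zero on $J$. With $\xi=g(iy)$ we have $g_0(iy/2)=\log\cosh\xi$, so
\[
\gamma_2=2\max_{\xi>0}\big((1-R)\xi-(1-r)\log\cosh\xi\big).
\]
The maximum is attained at $\tanh\xi=(1-R)/(1-r)$, which gives the second formula.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The restriction of $\Phi_\infty$ to the line $(w,-w,0,\dots,0)$ is admissible for the planar problem. Hence $\gamma_n\le\gamma_2$. Put $t_0=r^2/R^2$ and
\[
\mu(t)=r\log\frac{1+t/r^2}{1+t/t_0},\qquad D(t)=Rg(t)-r\log(1+t/t_0).
\]
The function $\mu$ increases from $0$ to $2r\log(1/R)$. The function $D$ also increases from $0$, since with $y=t/t_0$
\[
Rtg'(t)=R\sqrt{\frac t{t+2}}\ge r\sqrt{\frac y{y+2}}\ge\frac{ry}{1+y}.
\]
The behavior of $G_2$ at $0$ and at infinity shows that $G_2(w)\ge2g(c_0|w|)$ for an absolute constant $c_0\in(0,1)$. By \eqref{eq:phi},
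\begin{equation}\label{eq:F2}
F_2(w)\le2\mu(|w|)-2D(c_0|w|)+Cr.
\end{equation}
In particular, $\gamma_2\le4r\log(1/R)+Cr$.

In the other direction, the function $r\sum_j\log(1+|s_j|/r^2)-Cr$ is admissible for large $C$. Indeed, on $\Gamma$ we have $G\ge c\sqrt x$ with $x=\max|s_j|$, and $n\log(1+y)\le c\sqrt y+C$ for all $y\geq0$. Therefore
\begin{equation}\label{eq:crude}
\Phi_\infty(s)-RG(s)\ge\sum_j\big(\mu(|s_j|)-D(|s_j|)\big)-Cr.
\end{equation}
If $\max|s_j|=t_0$, then $D(|s_j|)\le\sqrt2\,r$ for all $j$, and at least two coordinates have modulus at least $t_0/n$. So the right-hand side is at least $4r\log(1/R)-Cr$. Every curve from $0$ to infinity contains such a point.
\end{proof}

For (iii) we need a more precise admissible function.

\begin{lemma}\label{l:fine}
Let $n\ge3$ and $\psi(w)=rg(w/r^2)+r\log(1+|w|/r^2)$. There is $\theta=\theta(n)\in(0,1/2]$ such that for all small $r$ the function
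\[
\Psi(s)=\tfrac12\varphi(s_1)+\tfrac12\varphi(s_2)+\theta\sum_{j\ge3}\psi(s_j)
\]
is admissible.
\end{lemma}

\begin{proof}
For $\theta\le1/2$ it is plurisubharmonic and has the required growth. Take a point of $\Gamma$ with $s_i=x\ge0$ and $s_j=-x_j\le0$ for $j\ne i$, so that $\sum x_j=x$. We must show that $\Psi\le g(x)$. By \eqref{eq:phi}, $\Psi\le Cr\log(2+x/r^2)$. This is at most $g(x)$ when $x\ge A_0r^2$, for some $A_0=A_0(n)$.

Let $0<x\le A_0r^2\le1$. For $0\le y\le1$ we have
\[
\varphi(\pm y)\le g(y),\qquad \psi(-y)\le Cy/r,\qquad \psi(\pm y)\le C\sqrt y.
\]
If $i=1$, the concavity of $g$ gives
\[
g(x)-\tfrac12\varphi(s_1)-\tfrac12\varphi(s_2)\ge\tfrac12g'(x)(x-x_2)\ge\frac cr\sum_{j\ge3}x_j.
\]
The case $i=2$ is the same. If $i\ge3$, the left-hand side is at least $g(x)-g(x/2)\ge c\sqrt x$. In all cases it is at least $\theta\sum_{j\ge3}\psi(s_j)$ when $\theta$ is small.
\end{proof}

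\begin{proof}[Proof of {\rm(iii)}]
Let $n\ge3$ and let $R$ be small. Let $W\subset\C$ be the set from Lemma \ref{l:U} for the planar problem with $a=a_*$. On $\partial W$ we have $F_2=\gamma_2\ge4r\log(1/R)-Cr$. By \eqref{eq:F2}, every $w\in\partial W$ satisfies $\mu(|w|)\ge2r\log(1/R)-Cr$ and $D(c_0|w|)\le Cr$. The first inequality gives $|w|\ge ct_0$.

We claim that the second gives $D(t)\le Cr$ for all $t\le|w|$. Put $t'=\min(t,1)$ and $y=R\sqrt{t'}/r$. From $D(c_0t')\le Cr$ we get $cy\le\log(1+y^2)+C$, so $y\le C$. Since $g(t)-g(c_0t)\le C\sqrt{t'}$, it follows that $D(t)\le D(c_0t)+CR\sqrt{t'}\le Cr$. Hence $D(|w|)\le Cr$ on all of $\overline W$.

Every curve in $\Sigma$ from $0$ to infinity contains a point $s$ with all coordinates in $\overline W$ and one of them on $\partial W$. It suffices to prove that $\Phi_\infty-RG\ge\gamma_2$ at such a point. By symmetry we may assume that $s_1\in\partial W$ and $|s_2|\ge\dots\ge|s_n|$. Then $|s_1|,|s_2|\ge ct_0$, and \eqref{eq:crude} together with (ii) gives
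\[
\Phi_\infty(s)-RG(s)\ge\gamma_2+\mu(|s_3|)-Cr.
\]
If $AR^2\le1$ and $|s_3|\ge Ar^2$, then $\mu(|s_3|)\ge r\log(A/2)$. This settles the case $|s_3|\ge Ar^2$ for a large constant $A=A(n)$, which we now fix.

Suppose that $|s_j|\le Ar^2$ for all $j\ge3$. Put $\sigma=s_3+\dots+s_n$, so that $s_2=-s_1-\sigma$. For small $R$, the segment from $-s_1$ to $s_2$ lies in the region $|w|\ge ct_0\ge2b(2r)$. In this region $|\nabla\varphi|\le Cr/t_0$, and $\kappa$ is locally Lipschitz with constant $Ct_0^{-1/2}$. Also $\kappa(-2-s_2)\le\kappa(-2+s_1)+\kappa(\sigma)$ by subadditivity. Using \eqref{eq:g} and the evenness of $\varphi$, we obtain
\[
\varphi(s_2)\ge\varphi(s_1)-CR^2|\sigma|/r,\qquad g(s_2)\le g(-s_1)+CR|\sigma|/r+\kappa(\sigma).
\]
For $j\ge3$ we have $g(s_j)\le C\kappa(s_j)$ and, again by \eqref{eq:g}, $\psi(s_j)\ge c\big(\kappa(s_j)+|s_j|/r\big)$. Lemma \ref{l:fine} now gives
\[
\Phi_\infty(s)-RG(s)\ge F_2(s_1)+(c\theta-CR)\sum_{j\ge3}\big(\kappa(s_j)+|s_j|/r\big).
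\]
Since $F_2(s_1)=\gamma_2$, the right-hand side is at least $\gamma_2$ when $R$ is small.
\end{proof}

\section{Concluding remarks}
By Theorem \ref{th:expl}(iii), when the inner cubes are small, functions of two variables already give the best exponential rate. This is no longer true when the middle cube is close to the large one.

\begin{proposition}
Let $n\ge3$ and fix $r\in(0,1)$. There are $c,C>0$ such that for $R$ close to $1$
\[
\gamma_2(r,R)\ge c(1-R)^2,\qquad \gamma_n(r,R)\le\frac{C(1-R)^2}{|\log(1-R)|}.
\]
\end{proposition}

\begin{proof}
Put $\epsilon=1-R$. For $r=1$ the function $\varphi$ coincides with $G_2$. Hence for our $r$
\[
G_2(iy)-\varphi(iy)=\int_{2r}^2\arsinh\frac y{b(t)}\,dt\le Cy.
\]
So $F_2(iy)\ge c\epsilon\sqrt y-Cy$ for $y\le1$, and the first inequality follows from Theorem \ref{th:expl}(i).

In dimension $n$ put $H=G-\Phi_\infty$. Then $H\ge0$ and $H\ge(1-r)G-a_*$. Let $0<x\le1$. On the line $w\mapsto(-2x,x+w,x-w,0,\dots,0)$ the function $H$ is superharmonic outside $E=[-x-2,-x]\cup[x,x+2]$, and it is at least $2(1-r)\log|w|-O(1)$. So it is at least $2(1-r)$ times the Green function of $\C\setminus E$. At $w=0$ that Green function equals $\frac12\log(1+x)$. Therefore
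\[
H(-2x,x,x,0,\dots,0)\ge(1-r)\log(1+x).
\]

Now restrict $H$ and $G$ to the line $w\mapsto(-2w,w,w,0,\dots,0)$. There $H$ is non-negative and superharmonic in the upper half-plane, so
\[
H(iy)\ge\frac{1-r}\pi\int_0^1\frac{y\log(1+x)}{x^2+y^2}\,dx.
\]
This gives $H(iy)\ge cy\log(1/y)$ for $y\le1/2$. Together with $H\ge(1-r)G-a_*$, it also gives $H(iy)\ge cG(iy)$ for $y\ge1/2$. For small $\epsilon$, the function $\Phi_\infty-RG=\epsilon G-H$ is thus non-positive at $iy$ when $y\ge\epsilon$. For $y\le\epsilon$ it is at most
\[
C\epsilon\sqrt y-cy\log(1/\epsilon)\le C\epsilon^2/\log(1/\epsilon).
\]
It remains to use this ray in \eqref{eq:gamma}.
\end{proof}

Two questions are left open. For $n\ge3$ and $R>R_n$ the rate is determined by \eqref{eq:gamma}, but we have no closed formula for it. We have also not found the exact power of $N$ in Theorem \ref{th:main}.

\end{document}
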